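\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TGRE}{\mathcal{TGRE}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[A short proof for the fuzzy Landau equation]
{A short proof of the variational characterisation of the fuzzy Landau equation}
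\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duong and He characterised the $\cH$-solutions of the fuzzy Landau equation as the
zeros of a nonnegative functional attached to its GENERIC structure. We give a short,
self-contained proof of their theorem for the whole range of power-law potentials.
It uses one mollification and two commutator estimates, and it does not require the
entropy dissipation to control a Fisher information. The hypotheses become weaker as
well: for hard and Maxwellian potentials, moment bounds and finite initial entropy
suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{fuzzy Landau equation}
\begin{equation}\label{eq:FL}
\partial_t f+v\cdot\nabla_x f
=\nabla_v\cdot\int_{X}\kappa(x-x_*)|v-v_*|^{2+\gamma}\Pi_{(v-v_*)^\perp}
\big(f_*\nabla_v f-f\nabla_{v_*}f_*\big)\dd x_*\dd v_*
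\end{equation}
for a curve $(f_t)_{t\in[0,T]}$ of probability densities on $X=\Omega\times\R^d$,
where $d\ge2$ and $\Omega$ is $\R^d$ or $\T^d$. Here $f_*=f(x_*,v_*)$, and
$\Pi_{z^\perp}$ is the orthogonal projection onto $z^\perp$. The kernel $\kappa$ lets
particles at different positions collide. The potential is called hard, Maxwellian
or soft according as $\gamma>0$, $\gamma=0$ or $\gamma<0$.

Duong and He \cite{DH25a} introduced \eqref{eq:FL} and gave a variational
characterisation of its $\cH$-solutions. Our aim is a simpler proof of that result.
Section~\ref{sub:generic} describes the functional involved,
Section~\ref{sub:related} the existing proofs, and Section~\ref{sub:main} the theorem
and our approach.

\subsection{GENERIC structure}\label{sub:generic}

Write $\dd\eta=\dd x\dd v\dd x_*\dd v_*$. For a function $\varphi$ on $X$, set
\[
\tn\varphi=|v-v_*|^{1+\frac\gamma2}\,\Pi_{(v-v_*)^\perp}
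\big(\nabla_v\varphi-\nabla_{v_*}\varphi_*\big),
\]
and let $\tn\cdot$ be the negative adjoint of $\tn$. Then \eqref{eq:FL} is the case
$U=-\kappa ff_*\tn\log f$ of the \emph{transport grazing rate equation}
\begin{equation}\label{eq:TGRE}
\partial_tf+v\cdot\nabla_xf+\tfrac12\tn\cdot U=0 .
\end{equation}
In \eqref{eq:FL}, the transport term is the Hamiltonian flow of the kinetic energy,
and the collision term is a gradient flow of the entropy $\cH(f)=\int_Xf\log f$.
This makes it a GENERIC system in the sense of \cite{GO97}. Following \cite{DPZ13},
one attaches to it the functional
\[
\cJ_T(f,U)=\cH(f_T)-\cH(f_0)+\frac12\int_0^T\cD(f_t)\dd t
+\frac12\int_0^T\cA(f_t,U_t)\dd t,
\]
in which the entropy dissipation and the action are
\[
\cD(f)=\frac12\int_{X^2}\kappa ff_*|\tn\log f|^2\dd\eta,
\qquad
\cA(f,U)=\frac12\int_{X^2}\frac{|U|^2}{\kappa ff_*}\dd\eta .
\]
Smooth, positive and decaying solutions of \eqref{eq:TGRE} obey the \emph{chain rule}
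$\frac{\mathrm d}{\mathrm dt}\cH(f_t)=\frac12\int U_t\cdot\tn\log f_t\dd\eta$, which
turns $\cJ_T$ into the integral of a square. The difficulty is to prove the chain
rule for rough curves.

\subsection{Related work}\label{sub:related}

Chain rules of this kind were proved by Erbar \cite{Erb24} for the homogeneous
Boltzmann equation, by Erbar and He \cite{EH25} for a fuzzy Boltzmann equation, and by
Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW24} for the homogeneous Landau
equation. For \eqref{eq:FL}, solvability is studied in \cite{DH25b,GGPTZ25} and the
grazing collision limit in \cite{DGH25}.

The proof in \cite{DH25a} builds on \cite{CDDW24,EH25}. It regularises the curve in
position, in velocity, in time and by adding a positive lower bound, and then removes
the four parameters in turn. In the velocity limit, $\tn\log f$ is split into pieces
which are controlled separately by weighted Fisher and cross-Fisher informations.
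These are in turn bounded by $\cD(f)$ through a fuzzy version of Desvillettes'
inequality \cite{Des15}.

More recently, Duong and He \cite{DH26} avoided that inequality by means of a
cross-product gradient which commutes with Gaussian convolution. Their argument
applies to kernels comparable to $\langle v-v_*\rangle^\gamma|v-v_*|^2$, so among the
power laws it reaches only $\gamma=0$. For the fuzzy equation it changes the treatment
of the collision term and keeps the other steps of \cite{DH25a}.

\subsection{Variational characterisation}\label{sub:main}

We prove the following statement. Precise definitions are given in
Sections~\ref{sec:pre} and~\ref{sub:TGRE}.

\begin{theorem}\label{thm:main}
Let $\gamma$ and $\kappa$ be as in Assumption~\ref{ass:kernel}, and let
$(f,\cU)\in\TGRE_T$. Suppose that $f$ satisfies Assumption~\ref{ass:curve} and that
$|\cH(f_0)|<\infty$. Then $\cJ_T(f,\cU)\ge0$. Equality holds if and only if $f$ is an
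$\cH$-solution of \eqref{eq:FL} and
\begin{equation}\label{eq:optimal}
\cU_t=-\kappa ff_*\tn\log f\dd\eta\qquad\text{for almost every }t\in[0,T].
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{DH25a}; see
Lemma~\ref{lem:compare}. It drops the $L^p$ bound assumed there for $\gamma>0$ and the
uniform entropy bound assumed for $\gamma=0$. For $\gamma<0$, it replaces the weighted
$L^p$ bound by the time integrability of $\int|v-v_*|^\gamma ff_*\dd\eta$.

We mollify once, at the same scale $\eps$ in $x$ and $v$. The time derivative of
$\cH(f^\eps)$ is obtained by testing \eqref{eq:TGRE} with
$L_\eps f=(\log f^\eps)^\eps$. The resulting expression is linear in $\tn L_\eps f$,
so it is enough to show that
\[
\tn L_\eps f\rightharpoonup\tn\log f\qquad\text{weakly in }L^2(ff_*\dd\eta).
\]
Lemma~\ref{lem:limit} identifies the limit. It holds for any probability density, and
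it also disposes of the transport term. Lemma~\ref{lem:bound} gives the uniform bound.
There we never split $\tn\log f$, and we do not ask $\tn$ to commute with the
mollifier. We only note that its coefficients have derivatives of size
$|v-v_*|^{\gamma/2}$, so that the commutator is bounded in $L^2(ff_*\dd\eta)$.

Several ingredients are borrowed. The regularised entropy, with an exponential kernel
that makes $\log f^\eps$ Lipschitz, is taken from \cite{CDDW24}. The commutator
estimates are of the type introduced by Friedrichs and by DiPerna and Lions
\cite{DL89}, and Lemma~\ref{lem:limit} is a variant of the mollifier exchange argument
for blob methods \cite{CCP19,CJT23}. Vector fields acting on the product $ff_*$ are
used in \cite{GS25,DH26}, and convexity bounds for the mollified dissipation in
\cite{Erb24,DH25a,DH26}. No result of these papers is needed in the proof.

Section~\ref{sec:pre} fixes the setting, Section~\ref{sec:vc} contains the proof, and
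Section~\ref{sec:disc} comments on its scope.

\section{Preliminaries}\label{sec:pre}

\subsection{Kernel assumptions}

\begin{assumption}\label{ass:kernel}
We have $\gamma\in(-d,1]$. The kernel $\kappa$ is continuous and even on $\Omega$, and
$0<\inf\kappa\le\sup\kappa<\infty$.
\end{assumption}

This covers all kernels of \cite[Assumption 2.1]{DH25a}, on the whole space and on the
torus. Below, $C$ denotes constants depending only on $d$, $\gamma$ and $\kappa$.

\subsection{Notation}\label{sub:notation}

We write
\[
q=(x,v)\in X,\qquad y=(q,q_*)\in X^2,\qquad z=v-v_*,\qquad F=ff_*,
\]
and $O=\{y\in X^2:z\ne0\}$. Functions on the torus are regarded as periodic functions,
and periodic variables are left out of the norms $|q|$ and $|y|$. We put
$\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$ and $L^2(F)=L^2(X^2,F\dd\eta)$.

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
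$[2,\infty)$, and let $\zeta_R=\zeta(|\cdot|/R)$. Call a smooth function $\varphi$
\emph{admissible} if $\varphi$ and $\nabla\varphi$ are bounded. If
$\int g\varphi=\int G\cdot\nabla\varphi$ for all $\varphi\in C_c^\infty$, with $g$ and
$G$ integrable, then the same is true for all admissible $\varphi$: test with
$\zeta_R\varphi$ and let $R\to\infty$.

For a probability density $f$ on $X$, define
\[
\cE(f)=\int_X\langle q\rangle^2f\dd q,\qquad
\cW(f)=\int_{X^2}\big(1+|z|^\gamma+|z|^{2+\gamma}\big)F\dd\eta .
\]
Minimising over $s\ge0$ shows that
\begin{equation}\label{eq:young}
s\log s+\langle q\rangle s+e^{-1-\langle q\rangle}\ge0 .
\end{equation}
Hence, whenever $\cE(f)<\infty$,
\begin{equation}\label{eq:LlogL}
\cH(f)\in(-\infty,\infty]\qquad\text{and}\qquad
\int_Xf|\log f|\dd q\le\cH(f)+C\cE(f).
\end{equation}

\subsection{Entropy dissipation}

Let $S(z)=|z|^{1+\gamma/2}\Pi_{z^\perp}$. In the coordinates $(x,v,x_*,v_*)$, consider
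the vector fields
\[
b_k(y)=\big(0,\,S(z)e_k,\,0,\,-S(z)e_k\big),\qquad k=1,\dots,d .
\]
Then $(\tn\varphi)_k=b_k\cdot\nabla(\varphi+\varphi_*)$. The fields $b_k$ are smooth
on $O$, and by homogeneity
\begin{equation}\label{eq:b}
|b_k|\le C|z|^{1+\gamma/2},\qquad|\nabla b_k|\le C|z|^{\gamma/2}.
\end{equation}
For smooth positive $f$ we have $F(\tn\log f)_k=b_k\cdot\nabla F$. In general this
relation is read in the sense of distributions.

\begin{definition}\label{def:D}
Suppose that there is $\xi\in L^2(F;\R^d)$ such that
\begin{equation}\label{eq:xi}
-\int_{X^2}F\dv(\psi b_k)\dd\eta=\int_{X^2}F\psi\,\xi_k\dd\eta
\qquad\text{for all }\psi\in C_c^\infty(O),\ 1\le k\le d.
\end{equation}
Then we set $\tn\log f=\xi$ and $\cD(f)=\frac12\int\kappa F|\xi|^2\dd\eta$. Otherwise
we set $\cD(f)=\infty$.
\end{definition}

\begin{remark}
This is the expression $\frac12\sum_k\int\kappa|b_k\cdot\nabla F|^2/F$ for $\cD$ used
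in \cite{DH25a}. The expression $2\sum_k\int\kappa|b_k\cdot\nabla\sqrt F|^2$, which
also appears there and goes back to \cite{Vil98}, defines the same functional. To see
this, recall Friedrichs' lemma \cite[Lemma II.1]{DL89}: if $b$ is smooth,
$1\le p<\infty$ and $u,\,b\cdot\nabla u\in L^p_{\rm loc}$, then the standard
mollifications $u_n$ of $u$ satisfy $b\cdot\nabla u_n\to b\cdot\nabla u$ in
$L^p_{\rm loc}$. If $b_k\cdot\nabla\sqrt F\in L^2$, the case $p=2$ gives
$b_k\cdot\nabla F=2\sqrt F\,b_k\cdot\nabla\sqrt F$ on $O$. If \eqref{eq:xi} holds, the
case $p=1$ gives $b_k\cdot\nabla\sqrt{F+\delta}=F\xi_k/(2\sqrt{F+\delta})$, and
$\delta\to0$ yields $b_k\cdot\nabla\sqrt F=\frac12\sqrt F\xi_k$.
\end{remark}

\subsection{Assumptions on curves}

We use the notion of solution of \cite{DH25a}, which is modelled on Villani's
\cite{Vil98}.

\begin{definition}[$\cH$-solution]\label{def:H}
Let $\cE(f_0)+\int f_0|\log f_0|<\infty$. A curve $f\ge0$, continuous in time with
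values in distributions, is an $\cH$-solution of \eqref{eq:FL} if
$\cE(f_t)+\int f_t|\log f_t|$ is essentially bounded on $[0,T]$, if
$\int_0^T\cD(f_t)\dd t<\infty$, and if
\begin{equation}\label{eq:weak}
\int_Xf_0\varphi(0)\dd q+\int_0^T\!\!\int_Xf(\partial_t+v\cdot\nabla_x)\varphi\dd q\dd t
=\frac12\int_0^T\!\!\int_{X^2}\kappa F\,\tn\varphi\cdot\tn\log f\dd\eta\dd t
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times X)$, all integrals being finite.
\end{definition}

\begin{assumption}\label{ass:curve}
Each $f_t$, $t\in[0,T]$, is a probability density with $\cE(f_t)<\infty$, and
\[
\operatorname*{ess\,sup}_{t\in[0,T]}\int_X|v|^2f_t\dd q<\infty,\qquad
\int_0^T\big(\cE(f_t)+\cW(f_t)\big)\dd t<\infty .
\]
\end{assumption}

Every condition in the next lemma is contained in the hypotheses of
\cite[Theorem 1.1]{DH25a}.

\begin{lemma}\label{lem:compare}
Let $f_t$ be probability densities with $\cE(f_t)<\infty$ for all $t$. Suppose that
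$\cE(f_t)$ is integrable in time and that $\int\langle v\rangle^{2+|\gamma|}f_t\dd q$
is essentially bounded. If $\gamma<0$, suppose also that $\rho_t=\int_\Omega f_t\dd x$
is essentially bounded in $L^p(\R^d)$ for some $p>d/(d-|\gamma|)$. Then
Assumption~\ref{ass:curve} holds.
\end{lemma}

\begin{proof}
Only $\cW$ needs attention. If $\gamma\ge0$ or $|z|\ge1$, the weight in $\cW$ is at
most $C(\langle v\rangle^{2+|\gamma|}+\langle v_*\rangle^{2+|\gamma|})$. If $\gamma<0$
and $|z|<1$, it is at most $3|z|^\gamma$. H\"older's inequality in $v_*$ gives
\[
\int_{\{|z|<1\}}|z|^\gamma F_t\dd\eta\le
\|\rho_t\|_{L^p}\,\big\||z|^\gamma\big\|_{L^{p'}(\{|z|<1\})},
\]
and the last norm is finite because $|\gamma|p'<d$.
\end{proof}

\section{Variational characterisation}\label{sec:vc}

\subsection{Transport grazing rate equation}\label{sub:TGRE}

\begin{definition}
We write $(f,\cU)\in\TGRE_T$ if $(f_t\dd q)_{t\in[0,T]}$ is a weakly continuous curve
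of probability measures, $(\cU_t)$ is a weak* measurable family of $\R^d$-valued
measures on $X^2$ with $\int_0^T|\cU_t|(X^2)\dd t<\infty$, and, for every
$\varphi\in C_c^\infty(X)$,
\[
\frac{\mathrm d}{\mathrm dt}\int_X\varphi f_t\dd q
=\int_Xf_t\,v\cdot\nabla_x\varphi\dd q+\frac12\int_{X^2}\tn\varphi\cdot\mathrm d\cU_t
\]
in distributions on $(0,T)$, with locally integrable terms.
\end{definition}

For a measure $\cU$, the action $\cA(f,\cU)$ is the integral of the $1$-homogeneous
function $|u|^2/(2s)$ of the pair $(s,u)=(\kappa F\dd\eta,\cU)$, with the conventions
$0/0=0$ and $|u|^2/0=\infty$ for $u\ne0$. Thus it is infinite unless $\cU=U\dd\eta$
with $U=0$ almost everywhere on $\{F=0\}$, and in that case it equals
$\frac12\int|U|^2/(\kappa F)\dd\eta$.

Let $(f,\cU)\in\TGRE_T$ satisfy Assumption~\ref{ass:curve} and
$\int_0^T\cA(f_t,\cU_t)\dd t<\infty$. We take jointly measurable versions of the
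densities $f$ and $U$. By the Cauchy--Schwarz inequality,
$\int|S||U_t|\dd\eta\le C\cA(f_t,\cU_t)^{1/2}\cW(f_t)^{1/2}$. Therefore the flux
\[
j_t(q)=\Big(vf_t(q),\ \frac12\int_XS(z)\big(U_t(q,q_*)-U_t(q_*,q)\big)\dd q_*\Big)
\]
belongs to $L^1([0,T]\times X)$. Since $S$ is even and symmetric,
\begin{equation}\label{eq:flux}
\int_Xj_t\cdot\nabla\varphi\dd q=\int_Xf_t\,v\cdot\nabla_x\varphi\dd q
+\frac12\int_{X^2}U_t\cdot\tn\varphi\dd\eta
\end{equation}
for almost every $t$ and all smooth $\varphi$ with bounded gradient. So
\eqref{eq:TGRE} is a continuity equation with an integrable flux. By weak continuity
and Section~\ref{sub:notation},
\begin{equation}\label{eq:CE}
\int_X\varphi\,(f_t-f_0)\dd q=\int_0^t\!\!\int_Xj_r\cdot\nabla\varphi\dd q\dd r
\qquad\text{for all $t$ and all admissible $\varphi$.}
\end{equation}

\subsection{Chain rule}

\begin{theorem}[Chain rule]\label{thm:chain}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that
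\begin{equation}\label{eq:finite}
\int_0^T\big(\cD(f_t)+\cA(f_t,\cU_t)\big)\dd t<\infty .
\end{equation}
Then $t\mapsto\cH(f_t)$ is finite and absolutely continuous on $[0,T]$, and
\begin{equation}\label{eq:chain}
\cH(f_t)-\cH(f_0)=\frac12\int_0^t\!\!\int_{X^2}U_r\cdot\tn\log f_r\dd\eta\dd r
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\subsubsection{Regularisation}

Let $Y$ be $X$ or $X^2$, and let $N$ be its dimension. For $\eps\in(0,1]$ and a
function $g$ on $Y$, put
\[
g^\eps(y)=\int_{\R^N}M(n)\,g(y-\eps n)\dd n,\qquad
M(n)=\prod_{i=1}^Nc\,e^{-\langle n_i\rangle},
\]
where $c$ normalises $M$ to have integral one. The kernel $M$ is even, so
$\int g^\eps h=\int gh^\eps$. It has moments of all orders, and $|\nabla M|\le CM$.
For $g\in L^1(Y)$ the function $g^\eps$ is smooth, $g^\eps\to g$ in $L^1$, and
\begin{equation}\label{eq:grad}
\eps\nabla g^\eps(y)=\int_{\R^N}\nabla M(n)\,g(y-\eps n)\dd n .
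\end{equation}
If $g$ is a probability density, then $g^\eps>0$ and
\begin{equation}\label{eq:loglip}
\eps|\nabla\log g^\eps|\le C,\qquad
\lim_{\eps\to0}\eps\|\nabla g^\eps\|_{L^1}=0 .
\end{equation}
Both follow from \eqref{eq:grad}. For the second, use $\int\nabla M=0$ to replace
$g(y-\eps n)$ by $g(y-\eps n)-g(y)$, and then the continuity of translations in $L^1$.
We define
\[
L_\eps g=(\log g^\eps)^\eps,\qquad\text{so that}\qquad
\nabla L_\eps g=(\nabla\log g^\eps)^\eps .
\]
Since $M$ is a product, $F^\eps=f^\eps f^\eps_*$ and
$L_\eps F=L_\eps f+(L_\eps f)_*$. Consequently
\begin{equation}\label{eq:lift}
(\tn L_\eps f)_k=b_k\cdot\nabla L_\eps F .
\end{equation}

\subsubsection{Approximate chain rule}

\begin{lemma}\label{lem:approx}
Under the hypotheses of Theorem~\ref{thm:chain}, for all $t\in[0,T]$,
\begin{equation}\label{eq:approx}
\cH(f_t^\eps)-\cH(f_0^\eps)=\int_0^t\Big(\int_Xf_r\,v\cdot\nabla_xL_\eps f_r\dd q
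+\frac12\int_{X^2}U_r\cdot\tn L_\eps f_r\dd\eta\Big)\dd r .
\end{equation}
\end{lemma}

\begin{proof}
The translates of the mollifier, periodised on the torus, are admissible in
\eqref{eq:CE}. Hence, for every $q$, the positive function $t\mapsto f_t^\eps(q)$ is
absolutely continuous with derivative $-\dv(j_t^\eps)(q)$. In particular
$\log f_t^\eps(0)$ is bounded on $[0,T]$, and \eqref{eq:loglip} gives
$|\log f_t^\eps(q)|\le C_\eps\langle q\rangle$ with $C_\eps$ independent of $t$ and
$q$. Now integrate the identity
$\partial_t(f^\eps\log f^\eps)=-(1+\log f^\eps)\dv(j^\eps)$ against $\zeta_R$,
$R\ge1$:
\[
\Big[\int_X\zeta_Rf_r^\eps\log f_r^\eps\dd q\Big]_{r=0}^{r=t}
=\int_0^t\!\!\int_Xj^\eps\cdot
\Big(\zeta_R\nabla\log f^\eps+(1+\log f^\eps)\nabla\zeta_R\Big)\dd q\dd r .
\]
The term $(1+\log f^\eps)\nabla\zeta_R$ is bounded uniformly in $R$ and vanishes for
$|q|\le R$. Moreover $j^\eps$ is integrable, and $f_0^\eps$, $f_t^\eps$ have finite
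first moments. Dominated convergence as $R\to\infty$ gives
\[
\cH(f_t^\eps)-\cH(f_0^\eps)=\int_0^t\!\!\int_Xj^\eps\cdot\nabla\log f^\eps\dd q\dd r
=\int_0^t\!\!\int_Xj\cdot\nabla L_\eps f\dd q\dd r ,
\]
and we conclude by \eqref{eq:flux}.
\end{proof}

\subsubsection{Commutator estimates}

The next two lemmas concern a single density, and time plays no role in them.

\begin{lemma}\label{lem:limit}
Let $g$ be a probability density on $Y$. Let $B$ be a smooth vector field on $Y$ with
Lipschitz constant $\ell<\infty$ and $gB\in L^1$. Then
\[
\Big|\int_YgB\cdot\nabla L_\eps g\Big|\le C\ell
\qquad\text{and}\qquad
\lim_{\eps\to0}\int_YgB\cdot\nabla L_\eps g=-\int_Yg\dv B .
\]
\end{lemma}

\begin{proof}
The commutator $r_\eps=(gB)^\eps-g^\eps B$ satisfies
\[
|r_\eps(y)|\le\ell\eps\int|n|M(n)\,g(y-\eps n)\dd n .
\]
Thus $g^\eps B$ is integrable, and so is $B\cdot\nabla g^\eps$ by \eqref{eq:loglip}.
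Integrating by parts,
\[
\int gB\cdot\nabla L_\eps g=\int(gB)^\eps\cdot\nabla\log g^\eps
=-\int g^\eps\dv B+\int r_\eps\cdot\nabla\log g^\eps .
\]
The first term on the right is bounded by $C\ell$ and tends to $-\int g\dv B$. The
Cauchy--Schwarz inequality in $n$ gives $\int|r_\eps|^2/g^\eps\le C\ell^2\eps^2$.
Therefore
\[
\Big|\int r_\eps\cdot\nabla\log g^\eps\Big|
\le C\ell\Big(\eps^2\int g^\eps|\nabla\log g^\eps|^2\Big)^{1/2}
\le C\ell\big(\eps\|\nabla g^\eps\|_{L^1}\big)^{1/2}.
\]
By \eqref{eq:loglip}, this is at most $C\ell$ and tends to zero.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $f$ be a probability density on $X$ with $\cD(f)+\cW(f)<\infty$. Then
\[
\int_{X^2}F|\tn L_\eps f|^2\dd\eta\le C\big(\cD(f)+\cW(f)\big)
\qquad\text{for all }\eps\in(0,1].
\]
\end{lemma}

\begin{proof}
Fix $k$ and write $b=b_k$, $\xi=\tn\log f$, $h=\nabla\log F^\eps$ and
$w(y)=1+|z|^{\gamma/2}$. By \eqref{eq:lift}, we must estimate $b\cdot h^\eps$ in
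$L^2(F)$. We know that $|h|\le C/\eps$ and that $\int Fw^2\le2\cW(f)$.

\smallskip
\emph{Step 1: cutting off the diagonal.}
Let $\chi=1-\zeta(|z|/\eps)$ and $a=\chi b$. The field $a$ is smooth and vanishes for
$|z|\le\eps$, so \eqref{eq:b} gives
\[
|\nabla a|\le C(\eps+|z|)^{\gamma/2}\le Cw .
\]
Along the segment from $y$ to $y+\eps n$, the relative velocity moves by at most
$2\eps|n|$. Hence $\eps+|z|$ increases or decreases by a factor of at most $1+2|n|$,
and
\begin{equation}\label{eq:key}
|a(y+\eps n)-a(y)|\le C\eps\,P(n)\,w(y),\qquad P(n)=(1+2|n|)^{1+|\gamma|/2}.
\end{equation}

\smallskip
\emph{Step 2: the outer mollifier.}
By \eqref{eq:b} and \eqref{eq:key},
\begin{align*}
|(b-a)\cdot h^\eps|&\le C\eps^{-1}|z|^{1+\gamma/2}\one_{\{|z|\le2\eps\}}\le Cw,\\
|a\cdot h^\eps-(a\cdot h)^\eps|(y)
&\le C\eps^{-1}\int M(n)\,|a(y)-a(y-\eps n)|\dd n\le Cw(y).
\end{align*}
Jensen's inequality gives
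$\int F|(a\cdot h)^\eps|^2\le\int F(|a\cdot h|^2)^\eps=\int F^\eps|a\cdot h|^2$, and so
\begin{equation}\label{eq:outer}
\int F|b\cdot h^\eps|^2\dd\eta
\le C\cW(f)+2\int\frac{|a\cdot\nabla F^\eps|^2}{F^\eps}\dd\eta .
\end{equation}

\smallskip
\emph{Step 3: the inner mollifier.}
For $\psi\in C_c^\infty(X^2)$ we may use $\chi\psi$ in \eqref{eq:xi}. This shows that
$\dv(Fa)=F(\chi\xi_k+\dv a)$ in distributions on $X^2$. Both $Fa$ and the right-hand
side are integrable, so we may mollify this identity. Together with \eqref{eq:grad},
applied to $F$ and to $Fa$, it yields
\begin{align*}
a\cdot\nabla F^\eps(y)={}&\big(F\chi\xi_k+F\dv a\big)^\eps(y)\\
&+\frac1\eps\int\nabla M(n)\cdot\big(a(y)-a(y-\eps n)\big)F(y-\eps n)\dd n .
\end{align*}
We use $|\dv a|\le Cw$ in the first term, and \eqref{eq:key} with base point
$y-\eps n$ in the second, to get
\[
|a\cdot\nabla F^\eps(y)|\le C\int M(n)P(n)\,\big[F(|\xi|+w)\big](y-\eps n)\dd n .
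\]
By the Cauchy--Schwarz inequality in $n$,
\[
\frac{|a\cdot\nabla F^\eps(y)|^2}{F^\eps(y)}
\le C\int M(n)P(n)^2\,\big[F(|\xi|+w)^2\big](y-\eps n)\dd n .
\]
Since $\int MP^2<\infty$ and $\inf\kappa>0$, the integral of the right-hand side over
$y$ is at most $C(\cD(f)+\cW(f))$. Insert this in \eqref{eq:outer} and sum over $k$.
\end{proof}

\subsubsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We let $\eps\to0$ in the three parts of \eqref{eq:approx}.

\smallskip
\emph{Collision term.}
Fix a time at which $\cD$, $\cA$ and $\cW$ are finite. For $\psi\in C_c^\infty(O)$,
apply Lemma~\ref{lem:limit} with $g=F$ and $B=\psi b_k$. By \eqref{eq:lift} and
\eqref{eq:xi},
\[
\int F\psi\,(\tn L_\eps f)_k\dd\eta\to-\int F\dv(\psi b_k)\dd\eta
=\int F\psi\,(\tn\log f)_k\dd\eta .
\]
The open set $O$ has full measure, so $C_c^\infty(O)$ is dense in $L^2(F)$. In view of
Lemma~\ref{lem:bound}, $\tn L_\eps f\rightharpoonup\tn\log f$ weakly in $L^2(F)$. As
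$\kappa$ is bounded, $U/F$ lies in $L^2(F)$ with norm at most $C\cA^{1/2}$. Hence
\[
\int U\cdot\tn L_\eps f\dd\eta\to\int U\cdot\tn\log f\dd\eta,\qquad
\Big|\int U\cdot\tn L_\eps f\dd\eta\Big|\le C\cA^{1/2}(\cD+\cW)^{1/2}.
\]
The bound is integrable in time, so dominated convergence applies, and the limit is
integrable in time as well.

\smallskip
\emph{Transport term.}
Apply Lemma~\ref{lem:limit} with $g=f_r$ and the divergence-free field $B=(v,0)$. The
integral $\int f_r\,v\cdot\nabla_xL_\eps f_r\dd q$ is bounded by $C$ and tends to zero
for every $r$. Its time integral therefore tends to zero.

\smallskip
\emph{Entropy term.}
Jensen's inequality gives $\cH(f_t^\eps)\le\cH(f_t)$. Any sequence $\eps\to0$ has a
subsequence along which $f_t^\eps\to f_t$ almost everywhere, and
$|\int\langle q\rangle(f_t^\eps-f_t)\dd q|\le C\eps$. Fatou's lemma, applied to
\eqref{eq:young} with $s=f_t^\eps(q)$, gives $\liminf\cH(f_t^\eps)\ge\cH(f_t)$. Thus
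$\cH(f_t^\eps)\to\cH(f_t)$ in $(-\infty,\infty]$ for every $t$.

\smallskip
Since $\cH(f_0)$ is finite, we obtain \eqref{eq:chain}. Its right-hand side is finite
and absolutely continuous in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:LlogL} we have $\cH(f_T)>-\infty$, so $\cJ_T(f,\cU)=+\infty$ if
\eqref{eq:finite} fails. If \eqref{eq:finite} holds, Theorem~\ref{thm:chain} gives
\begin{equation}\label{eq:square}
\cJ_T(f,\cU)=\frac14\int_0^T\!\!\int_{\{F>0\}}
\frac{|U+\kappa F\,\tn\log f|^2}{\kappa F}\dd\eta\dd t .
\end{equation}
In both cases $\cJ_T(f,\cU)\ge0$.

Suppose that $f$ is an $\cH$-solution and that \eqref{eq:optimal} holds. Then
$\cA(f_t,\cU_t)=\cD(f_t)$ for almost every $t$, and this function is integrable. So
\eqref{eq:square} applies, and $\cJ_T(f,\cU)=0$.

Conversely, suppose that $\cJ_T(f,\cU)=0$. Then \eqref{eq:finite} holds, and
\eqref{eq:square} gives \eqref{eq:optimal}. It remains to check
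Definition~\ref{def:H}. Continuity in time and the integrability of $\cD$ are already
known. For test functions $\theta(t)\varphi(q)$, the identity \eqref{eq:weak} follows
from \eqref{eq:flux}, \eqref{eq:CE} and \eqref{eq:optimal} by an integration by parts
in time. It extends to all test functions by approximation in $C^1$, since $f$ and
$|S||U|$ are integrable. If $\Omega=\R^d$, take in \eqref{eq:CE} the admissible
function $\varphi=R|x|^2/(R+|x|^2)$, for which $\nabla_v\varphi=0$ and
$|\nabla_x\varphi|\le2|x|$. Letting $R\to\infty$ gives
\[
\sup_{t\in[0,T]}\int_X|x|^2f_t\dd q\le\cE(f_0)+\int_0^T\cE(f_r)\dd r<\infty .
\]
So $\cE(f_t)$ is essentially bounded, on either domain. Finally, $\cH(f_t)$ is bounded
by Theorem~\ref{thm:chain}, and \eqref{eq:LlogL} bounds $\int f_t|\log f_t|$. Hence
$f$ is an $\cH$-solution.\qed

\section{Further discussion}\label{sec:disc}

\subsection{The homogeneous equation}

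Take $\Omega=\T^d$ and $\kappa=1$, and let $f$ and $\cU$ be independent of the
positions. Theorem~\ref{thm:chain} then becomes the chain rule for the spatially
homogeneous Landau equation. For soft potentials, the condition
$\int_0^T\cW(f_t)\dd t<\infty$ takes the place of the weighted $L^p$ bound in
\cite{CDDW24}. For hard power-law potentials, it only asks for a time-integrable
moment of order $2+\gamma$.

\subsection{Other kernels}

Like \cite[Theorem 1.1]{DH25a}, Theorem~\ref{thm:main} leaves out the Coulomb case
$\gamma=-d$. In fact $\cW(f)=\infty$ for every density when $\gamma\le-d$. Indeed, with
$\rho=\min\{1,\int_\Omega f\dd x\}$, the function
$z\mapsto\int\rho(v)\rho(v-z)\dd v$ is continuous and positive at $z=0$, whereas
$|z|^\gamma$ is not integrable there. We have also used the positive lower bound on
$\kappa$, so the spatially decaying kernels allowed by the method of \cite{DH26} are
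not covered by our statement.

\end{document}
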